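# Price's Law for Large Solutions of Energy-Supercritical Wave Equations on Asymptotically Flat Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading late-time behavior of large solutions to defocusing semilinear wave equations in three space dimensions, for nonlinearities of arbitrary polynomial growth. The background is a stationary, asymptotically flat spacetime admitting a Morawetz multiplier. We assume no smallness, symmetry or a priori bound. The results hold for every global classical solution with compactly supported data, and for the global weak solutions that exist for all compactly supported data of finite energy. For $|\phi|^{p-1}\phi$ with $p\ge4$ we prove Price's law $\phi=d\,t^{-3}+\mathcal O(t^{-3-\eta})$ in $L^1_{\rm loc}$, with an explicit constant $d$. It holds at every time if $p<9$, and in time average for every $p$. When $p>4$ and the mass is nonzero, $d\neq0$ for a dense set of data. For nonlinearities with a cubic leading term we obtain an explicit $t^{-2}$ tail at every time, whatever the growth exponent. The proof uses only energy-level estimates for the nonlinear solution.

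## 1. Introduction

We study late-time tails of defocusing waves beyond the range in which solutions are known to stay smooth.

Looi and Xiong [LX] computed the tails of solutions to $\Box_g\phi=a\phi^p$ on stationary, asymptotically flat spacetimes. The leading term is a multiple of $t^{-2}$ for $p=3$ and of $t^{-3}$ for $p\ge4$. Their proof takes as input sharp pointwise bounds for $\phi$ and all its conormal derivatives. In the energy-supercritical range $p>5$, no such bounds are known for general large data, even if the solution is assumed to be global and smooth. We show that the tail can be computed without them.

Throughout, $t$ is the retarded time denoted $t_*$ in [H, LX], $r=|x|$, and $\Box_g=-\nabla^\mu\nabla_\mu$. The volume form is written $dg=dt\,d\mu(x)$.

**Problem 1.1.** Let $g$ be a stationary, asymptotically flat metric of mass $m\in\mathbb R$ on $\mathbb R_t\times\mathbb R^3$ which is *repulsive*, meaning that it admits a Morawetz multiplier (Definitions 2.1 and 2.2). We consider real solutions of
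$$\Box_g\phi+f(\phi)=0\quad\text{for }t>0,\qquad(\phi,\partial_t\phi)|_{t=0}=(\phi_0,\phi_1).\tag{1.1}$$
Here $f\in C^3(\mathbb R)$, and $F(z)=\int_0^zf$ is positive for $z\ne0$. We assume that for some $p<\infty$, $q\in\{3,4\}$, $a\ge0$, $\delta\in(0,1]$ and $C_0$,
$$4F(z)\le zf(z)\le(p+1)F(z)\quad\text{for all }z,\tag{1.2}$$
$$|f(z)-a|z|^{q-1}z|\le C_0|z|^{q+\delta}\quad\text{for }|z|\le1.\tag{1.3}$$
The data are compactly supported, with $(\phi_0,\phi_1)\in H^1\times L^2$ and $F(\phi_0)\in L^1$.

The power $f=|z|^{p-1}z$ is allowed for every real $p\geq4$, with $q=4$; here $a=0$ if $p>4$. Polynomials such as $z^3+z^{101}$ are allowed with $q=3$. Repulsive metrics include all small perturbations of Minkowski space in the class considered, with no symmetry in $x$, and every mass occurs (Proposition 2.3).

**Definition 1.2.** A function $\phi$ is an *admissible solution* of (1.1) if there are global $C^2$ solutions $\phi^n$ of $\Box_g\phi^n+f_n(\phi^n)=0$ such that:

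1. the $f_n$ satisfy the hypotheses above with fixed constants, and $f_n\to f$ locally uniformly;
2. the data of $\phi^n$ are supported in a fixed ball, converge to $(\phi_0,\phi_1)$ in $H^1\times L^2$, and satisfy $\limsup\int F_n(\phi^n(0))\,d\mu\le\int F(\phi_0)\,d\mu$;
3. $\phi^n(t)\to\phi(t)$ in $L^2_{\rm loc}$, locally uniformly in $t\ge0$.

These are the weak solutions produced by the method of Segal and Strauss [Se, St2]. They exist for all data in Problem 1.1 (Appendix A). Every global $C^2$ solution is admissible. We do not need uniqueness.

We will show that an admissible solution has a radiation field $R(t,\omega)=\lim_{r\to\infty}r\phi(t,r\omega)$, which lies in $L^q([0,\infty)\times\mathbb S^2)$. Put
$$Q_0=-\int_{\mathbb R^3}\big(g^{00}\phi_1+g^{0j}\partial_j\phi_0\big)\,d\mu .$$

**Theorem 1.3 (Price's law for all powers).** *Let $q=4$ and let $\phi$ be an admissible solution. Then $f(\phi)$ is integrable on $\{t\ge0\}$. Define*
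$$d=-\frac{2m}{\pi}\Big(Q_0-\int_{t\ge0}f(\phi)\,dg\Big)-\frac a\pi\int_0^\infty\!\!\int_{\mathbb S^2}|R|^3R\,d\omega\,dt.\tag{1.4}$$
*There is $\eta=\eta(p,\delta)>0$ such that for every compact $K\subset\mathbb R^3$,*
$$\frac1T\int_T^{2T}\|\phi(t)-d\,t^{-3}\|_{L^1(K)}\,dt\le CT^{-3-\eta},\qquad T\ge1.\tag{1.5}$$
*If $p<9$, then moreover*
$$\|\phi(t)-d\,t^{-3}\|_{L^1(K)}\le Ct^{-3-\eta}\qquad\text{for every }t\ge1.\tag{1.6}$$

By Chebyshev's inequality, (1.5) gives the pointwise law $|t^3\phi-d|\le T^{-\eta/2}$ on $[T,2T]\times K$, outside a set of relative measure $\mathcal O(T^{-\eta/2})$.

**Theorem 1.4 (Cubic leading term).** *Let $q=3$, let $p$ be arbitrary, and let $\phi$ be an admissible solution. There is $\eta=\eta(p,\delta)>0$ such that for every compact $K$ and every $t\ge1$,*
$$\|\phi(t)-c\,t^{-2}\|_{L^1(K)}\le Ct^{-2-\eta},\qquad c=-\frac a{2\pi}\int_0^\infty\!\!\int_{\mathbb S^2}R^3\,d\omega\,dt.\tag{1.7}$$

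In both theorems, $C$ depends only on $g$, $K$, the constants in (1.2)–(1.3), and bounds for the energy and the support of the data.

**Theorem 1.5 (Nonvanishing of the tail).** *Let $q=4$, $a=0$ and $m\ne0$. For any data $(\phi_0,\phi_1)$, any $k\in\mathbb N$ and any $\epsilon>0$, there is $b\in C_c^\infty(\mathbb R^3)$ with $\|b\|_{H^k}<\epsilon$ such that every admissible solution with data $(\phi_0+b,\phi_1)$ has $d\ne0$. This persists under perturbations of the new data that are supported in a fixed ball, are sufficiently small in $H^1\times L^2$, and change the energy sufficiently little.*

So on these spacetimes $t^{-3}$ is the exact rate for a dense set of data of arbitrary size, for every supercritical power.

The proof has three ingredients.

1. We prove weighted energy and flux estimates without differentiating the equation. Their constants are uniform in $f$.
2. We expand the forcing $f(\phi)$, rather than $\phi$ itself, in an $L^1$ norm on incoming hypersurfaces. The potential energy alone would bound its effect by $\mathcal O(t^{-3})$, which is exactly the size of Price's tail. But $|f(z)|\lesssim F(z)/|z|$, so large amplitudes contribute less than this. Moderate amplitudes are controlled by the sixth power of the $L^6$ norm, which decays much faster. Balancing the two gains a power of $t$ for every $p$.
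3. We recover $\phi$ by duality, so that all regularity requirements fall on a linear wave. For this we extend Hintz's theorem [H] to bounded data, using a conformal compactification and the $L^k$ estimates of Seeger, Sogge and Stein [SSS].

*Limitations and possible extensions.* Repulsiveness excludes trapping, so black holes are not covered. In this respect, and in the norm of the remainder, our statements are weaker than those of [LX]. We do not know whether (1.6) holds for $p\ge9$. If $m=a=0$, then $d=0$ and Theorem 1.3 is only an upper bound.

### 1.1. Related work

The linear $t^{-3}$ law was predicted by Price [P]. Tataru [Ta] proved the upper bound on general stationary backgrounds. The leading term was obtained by Angelopoulos, Aretakis and Gajic [AAG] and by Hintz [H]. Nonlinear tails for small solutions, or under a priori pointwise decay assumptions, are studied in [SBCR, To, LO, LX, GK]. Theorems 1.3–1.5 also bear on two questions raised in [LX]: whether the first Taylor term of a general nonlinearity governs the tail, and whether the leading coefficient is generically nonzero. The second is asked there for the cubic coefficient, whereas we treat the Price coefficient.

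For general large data, pointwise decay is known for $p\le5$; see [St1, Gr, Y, L]. The closest result is that of Mei, Wei and Yang [MWY]. They prove sharp pointwise bounds on Schwarzschild for $(1+\sqrt{17})/2<p<5$, and compute the leading term for spherically symmetric solutions.

For $p>5$, scattering is known under an a priori bound on the critical norm [KV], and there are special families of large global solutions [KS, BS, DWZ]. Blow-up occurs for certain defocusing systems in three dimensions [Tao] and for the scalar equation in higher dimensions [CIP]. For general data in flat space, the conformal identity [St1] gives local energy decay at the rate $t^{-2}$, which corresponds to $\phi=\mathcal O(t^{-1})$. We are not aware of an earlier result identifying the late-time tail of general large supercritical solutions.

The multipliers in Section 3 are those of Morawetz [Mor] and of Dafermos and Rodnianski [DR]; see also Moschidis [Mos]. Extracting the nonlinear tail from the radiation field follows [LO, LX].

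### 1.2. Organization

Section 2 describes the geometry. Section 3 proves energy decay and constructs the radiation field. Section 4 expands the forcing, and Section 5 contains the linear theory. The theorems are proved in Section 6. Appendix A constructs admissible solutions.

## 2. Preliminaries

Let $\rho$ be a smooth positive function on $\mathbb R^3$ equal to $1/r$ for $r\ge1$. Let $X$ be the radial compactification of $\mathbb R^3$, with coordinates $(\rho,\omega)$ near $\partial X=\{\rho=0\}$.

**Definition 2.1.** A smooth Lorentzian metric with $t$-independent coefficients,
$$g^{-1}=g^{00}\partial_t^2+2\partial_t\otimes_sg^{0X}+g^{XX},$$
is *stationary and asymptotically flat with mass $m$* if:

1. for large $r$, the Cartesian components of
$$g^{00},\qquad g^{0X}+\partial_r,\qquad g^{XX}-(1-2m/r)\partial_r^2-r^{-2}g_{\mathbb S^2}^{-1}$$
belong to $\rho^2C^\infty(X)$;
2. $g^{00}\le-c_0\rho^2$ for some $c_0>0$, and $g^{XX}$ is positive definite.

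The first condition is that of [H, LX]. The second says that the level sets of $t$ are spacelike up to null infinity and that $\partial_t$ is timelike.

**Definition 2.2.** Such a metric is *repulsive* if there are a smooth stationary vector field $Y$ with bounded components, a smooth function $w(x)$ with $0\le w\lesssim\rho$ and $|\partial w|\lesssim\rho^2$, and $c_0>0$, such that for all covectors $\xi$,
$$\nabla^\mu Y^\nu\xi_\mu\xi_\nu+\big(w-\tfrac12\operatorname{div}Y\big)g^{-1}(\xi,\xi)\ge c_0\rho^2|\xi|^2,\tag{2.1}$$
$$\Box_gw\ge c_0\rho^4,\qquad4w-\operatorname{div}Y\ge c_0\rho.\tag{2.2}$$
Here $|\xi|$ is the Euclidean norm.

**Proposition 2.3.** *Let $g_0$ be the Minkowski metric in the coordinates $(t,x)$, where $t=x^0-\langle r\rangle$. If $g$ satisfies Definition 2.1 and*
$$|\partial_x^\alpha(g^{\mu\nu}-g_0^{\mu\nu})|\le\epsilon\rho^{1+|\alpha|},\qquad|\alpha|\le1,$$
*with $\epsilon$ sufficiently small, then $g$ is repulsive.*

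*Proof.* In the coordinates $(x^0,x)$, define the spatial vector field $Y$ and the function $w_0$ by
$$Y=\int\frac{x-y}{|x-y|}\langle y\rangle^{-4}dy,\qquad w_0=\tfrac12\operatorname{div}Y=\int\frac{\langle y\rangle^{-4}}{|x-y|}dy.$$
Then $w_0\approx\rho$ and $-\Delta w_0=4\pi\langle r\rangle^{-4}$. The matrix $\partial_iY^j$ is an integral of nonnegative matrices, and the region $|x-y|\le\langle r\rangle/2$ shows that it is $\gtrsim\rho^2$. Hence (2.1)–(2.2) hold for $g_0$ with $w=w_0-c_1\langle r\rangle^{-2}$ and $c_1>0$ small.

We have $\partial Y=\mathcal O(\rho)$ and $\partial^\alpha w=\mathcal O(\rho^{1+|\alpha|})$ for $|\alpha|\le2$. Replacing $g_0$ by $g$ therefore changes the three left sides by $\mathcal O(\epsilon\rho^2|\xi|^2)$, $\mathcal O(\epsilon\rho^4)$ and $\mathcal O(\epsilon\rho^2)$. ∎

An example is $g^{-1}=g_0^{-1}-2m\zeta(r)r^{-1}\partial_r^2$, with $m$ small and $\zeta$ a cutoff to large $r$. Dilations then produce every mass.

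### 2.1. Advanced time

Let $h_1(r)=2(1-2m/r)^{-1}-Ar^{-2}$. If $A$ is large, and then $R_0$ is large, Definition 2.1 gives
$$g^{-1}(dt+h_1dr,dt+h_1dr)\le-r^{-2}\qquad\text{for }r\ge R_0.$$
Choose a smooth $h(r)$ with $h=0$ for $r\le R_0$, with $0\le h'\le h_1$ for $r\geq R_0$, and with $h'=h_1$ for $r\ge2R_0$. Set
$$v=t+h(r),\qquad\mathcal C_V=\{v=V,\ t\ge0\}.$$
By convexity of the time cone, $dv$ is timelike everywhere. For large $r$ we have $h=2r+\mathcal O(\log r)$. Thus $\{t\ge0,\ v\le V\}$ is compact, and $r\lesssim\langle V\rangle$ there.

In the coordinates $(-v,x)$ the mixed coefficient of $g^{-1}$ is $-g^{0X}-h'g^{XX}(dr,\cdot)$, which equals $-\partial_r$ modulo $\rho^2C^\infty(X)$. So the metric again satisfies Definitions 2.1 and 2.2 in these coordinates, with the same mass. We call it the *reversed metric*.

### 2.2. Conformal compactification

Let $\hat g=\rho^2g$. Since $\partial_r=-\rho^2\partial_\rho$, near $\rho=0$ we have
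$$\begin{gathered}\hat g^{tt}\le-c_0,\qquad\hat g^{t\rho}=1+\mathcal O(\rho^2),\qquad\hat g^{t\omega}=\mathcal O(\rho),\\ \hat g^{\rho\rho}=\rho^2+\mathcal O(\rho^3),\qquad\hat g^{\rho\omega}=\mathcal O(\rho^3),\qquad\hat g^{\omega\omega}=g_{\mathbb S^2}^{-1}+\mathcal O(\rho^2).\end{gathered}\tag{2.3}$$
All coefficients are smooth on $X$, and $d\hat g=\kappa\,dt\,d\rho\,d\omega$ with $\kappa=1+\mathcal O(\rho^2)$. Hence $\hat g$ is a smooth Lorentzian metric on $\mathbb R\times X$ with null boundary. Conformal covariance gives
$$\Box_g(\rho\psi)=\rho^3(\Box_{\hat g}+U)\psi,\qquad U=-\rho\,\Box_{\hat g}(\rho^{-1})\in\rho C^\infty(X).\tag{2.4}$$
It follows from (2.3)–(2.4) that
$$u\in\rho^jC^\infty(\mathbb R\times X)\quad\Longrightarrow\quad\Box_gu+2(j-1)\rho\,\partial_tu\in\rho^{j+2}C^\infty(\mathbb R\times X).\tag{2.5}$$

## 3. Energy decay and the radiation field

In Sections 3 and 4, $\phi$ is a global $C^2$ solution of (1.1). Its stress tensor
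$$\mathbb T=d\phi\otimes d\phi-\big(\tfrac12g^{-1}(d\phi,d\phi)+F(\phi)\big)g$$
is divergence free and satisfies the dominant energy condition.

For a spacelike graph $t=\theta(x)$, put $t'=t-\theta$, $n=-\nabla t'$ and $D\phi=d_x[\phi(\theta(x),x)]$. The energy flux through the graph is
$$\int\mathbb T(\partial_t,n)\,d\mu=\int\Big(\tfrac12|g^{-1}(dt',dt')|\,\phi_t^2+\tfrac12g^{XX}(D\phi,D\phi)+F(\phi)\Big)d\mu.\tag{3.1}$$
The flux through $\{t=\tau\}$ is denoted $E(\tau)$, so that $E\approx\int(\rho^2\phi_t^2+|\nabla_x\phi|^2+F)\,dx$.

We apply the divergence theorem only between $\{t=\tau\}$ and the graph of
$$\theta=\max\big(\tau,\min(\tau',V-h)\big),\qquad0\le\tau\le\tau'\le\infty.\tag{3.2}$$
The enclosed region is bounded, so no information about $\phi$ at infinity is needed.

**Lemma 3.1.** *The energy $E$ is nonincreasing. On each graph (3.2),*
$$\int\big(|D\phi|^2+\rho^2\phi^2+F(\phi)\big)dx+\|\phi\|_{L^6}^2\lesssim E(\tau).\tag{3.3}$$
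*Moreover,*
$$\iint_{t\ge\tau}\big(\rho^2|\partial\phi|^2+\rho^4\phi^2+\rho F(\phi)\big)dx\,dt\lesssim E(\tau).\tag{3.4}$$
*The same holds for $f=0$, assuming only $E(0)<\infty$ and $\phi(0)\in L^6$.*

*Proof.* The flux through the graph (3.2) equals $E(\tau)$. If $\phi(\tau)\in L^6$, the Sobolev and Hardy inequalities give (3.3). Letting $V\to\infty$ shows that $E(\tau')\le E(\tau)$ and $\phi(\tau')\in L^6$. Starting from $\tau=0$, this proves the first two claims.

The current $J_\mu=\mathbb T_{\mu\nu}Y^\nu+w\phi\partial_\mu\phi-\frac12\phi^2\partial_\mu w$ has divergence
$$\nabla^\mu Y^\nu\partial_\mu\phi\,\partial_\nu\phi+\big(w-\tfrac12\operatorname{div}Y\big)g^{-1}(d\phi,d\phi)+\tfrac12(\Box_gw)\phi^2+w\phi f(\phi)-(\operatorname{div}Y)F(\phi).$$
By (1.2), (2.1) and (2.2), this dominates the integrand of (3.4).

For large $C$, both $C\partial_t\pm Y$ are future timelike, so $|\mathbb T(Y,n)|\le C\,\mathbb T(\partial_t,n)$. Also $|n\phi|^2\lesssim\mathbb T(\partial_t,n)$ by (3.1). Hence $|J(n)|\lesssim\mathbb T(\partial_t,n)+\rho^2\phi^2$, and the boundary terms are $\mathcal O(E(\tau))$ by (3.3). ∎

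Put $\psi=\phi/\rho$. For a large $R_1\ge2R_0$ and $\gamma=1,2$, define
$$E_\gamma(t)=E(t)+\int_{r\ge R_1}r^\gamma|\partial_r\psi|^2\,dr\,d\omega .$$

**Proposition 3.2.** *For all $t,V\ge0$,*
$$\langle t\rangle^2E(t)+E_2(t)+\int_{\mathcal C_V\cap\{r\ge R_1\}}\big(|\nabla_\omega\psi|^2+r^4F(\phi)\big)dt\,d\omega\lesssim E_2(0).\tag{3.5}$$

*Proof.* We work where $\rho$ is small. Let $\hat F(\rho,\psi)=\rho^{-4}F(\rho\psi)$. By (2.4) and (1.2),
$$(\Box_{\hat g}+U)\psi+\partial_\psi\hat F=0,\qquad\partial_\rho\hat F=\rho^{-5}\big(\phi f(\phi)-4F(\phi)\big)\ge0.$$
Let $\hat{\mathbb T}$ be the stress tensor formed from $\hat g$, $\psi$ and $\hat F$, and set
$$e=\psi_t^2+\rho^2\psi_\rho^2+|\nabla_\omega\psi|^2+\hat F.$$
Since $d\rho\,d\omega=\rho^4dx$, (3.3) gives $\int(e+\psi^2)\,d\rho\,d\omega\lesssim E(t)$.

We use the multiplier $Z=\Lambda\partial_t-y\,\partial_\rho$, where $y=\rho^{2-\gamma}$ and $\Lambda$ is large.

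*Boundary terms.* By (2.3), $\hat g(Z,Z)\le-\Lambda y+Cy^2$, so $Z$ is future timelike. Its flux density through $\{t=\mathrm{const}\}$ is
$$\Lambda\hat{\mathbb T}(\partial_t,-\hat\nabla t)+y\psi_\rho\,\hat g^{t\alpha}\psi_\alpha\approx e+y\psi_\rho^2.$$
Its flux through $\mathcal C_V$ is nonnegative. For $\gamma=2$ and large $r$, this flux is comparable to $\int\hat{\mathbb T}(Z,-\rho^2\hat\nabla v)\,dt\,d\omega$. Here $Z$ is uniformly timelike up to $\rho=0$, and $-\rho^2\hat\nabla v$ stays in a compact set of nonzero causal vectors. The integrand therefore controls $\hat F$ and the derivatives tangent to $\mathcal C_V$, in particular $|\nabla_\omega\psi|^2$.

*Bulk terms.* With $A^{\alpha\beta}=\kappa\hat g^{\alpha\beta}$, the divergence of $\hat{\mathbb T}(Z,\cdot)$, multiplied by $\kappa$, equals
$$\mathcal B_\gamma=-y'A^{\rho\beta}\psi_\beta\psi_\rho+\tfrac12\partial_\rho(yA^{\alpha\beta})\psi_\alpha\psi_\beta+\partial_\rho(y\kappa\hat F)+\kappa U\psi Z\psi,$$
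where $\psi$ is held fixed in the third term. By (2.3), the first two terms sum to
$$\tfrac12\rho^2\psi_\rho^2+\tfrac12|\nabla_\omega\psi|^2+\mathcal O(\psi_t^2+\rho e)\quad(\gamma=1),\qquad\rho\psi_\rho^2+\mathcal O(e)\quad(\gamma=2).$$
Using $\partial_\rho\hat F\ge0$ and $U=\mathcal O(\rho)$, we obtain
$$\mathcal B_1\ge\tfrac14e-C(\psi_t^2+\rho^2\psi^2),\qquad\mathcal B_2\ge\tfrac12\rho\psi_\rho^2-C(e+\psi^2).$$

*Conclusion.* Multiply the current by a nonnegative cutoff that vanishes for $r\le R_1/2$ and equals $1$ for $r\ge R_1$. The cutoff errors and the negative terms in $\mathcal B_1$ are controlled by (3.4). By the one-dimensional Hardy inequality, $E(t)$ is bounded by $\int_{r\ge R_1}e\,d\rho\,d\omega$ plus local terms, which (3.4) also controls. So the case $\gamma=1$ gives
$$\int_\tau^\infty E(t)\,dt\lesssim E_1(\tau).\tag{3.6}$$
This bounds the negative terms in $\mathcal B_2$. The case $\gamma=2$, $\tau=0$ now bounds the last two terms of (3.5), and also $\int_0^\infty E_1\,dt$, by a multiple of $E_2(0)$.

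Integrating (3.6) in $\tau$ gives $\int_0^\infty tE(t)\,dt\lesssim E_2(0)$. Since $E$ is nonincreasing, (3.5) follows. ∎

From now until the end of Section 4, constants depend only on $g$, $h$, the constants in (1.2)–(1.3), and an upper bound for $E_2(0)$. They do not depend on the support of the data.

By (3.5) and Cauchy–Schwarz, $R(t)=\lim_{r\to\infty}\psi(t,r,\cdot)$ exists in $L^2(\mathbb S^2)$. For $r\ge R_1$,
$$\|\psi(t,r)-R(t)\|_{L^2(\mathbb S^2)}\lesssim r^{-1/2},\qquad\|\psi(t,r)\|_{L^2(\mathbb S^2)}^2\lesssim E+(EE_2)^{1/2}\lesssim\langle t\rangle^{-1}.\tag{3.7}$$
The second bound follows by integrating $\partial_r(\psi^2)=2\phi\cdot r\partial_r\psi$ from $R_1$ and using (3.3).

Fix $V_0\geq4$ so large that, for $V\ge V_0$, we have $r\approx V$ and $r\ge R_1$ on $\mathcal C_V\cap\{t\le V/2\}$. Let $\Psi_V(t,\omega)$ be the restriction of $\psi$ to this set.

**Lemma 3.3.** *For $2\le k\le6$ and $1\le\tau\le V/4$,*
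$$\int_\tau^{2\tau}\!\!\int_{\mathbb S^2}\big(|\Psi_V|^k+|R|^k\big)d\omega\,dt\lesssim\tau^{1-k/2}.\tag{3.8}$$
*The same integral over $0\le t\le1$ is $\mathcal O(1)$. Moreover,*
$$\|\Psi_V-R\|_{L^q([0,V/2]\times\mathbb S^2)}\lesssim V^{-1/8}.\tag{3.9}$$

*Proof.* On $[\tau,2\tau]\times\mathbb S^2$, the estimates (3.7), (3.3) and (3.5) give
$$\iint\big(|\Psi_V|^2+\tau^2|\partial_t\Psi_V|^2+|\nabla_\omega\Psi_V|^2\big)dt\,d\omega\lesssim1.$$
So $\tau^{1/2}\Psi_V(\tau\,\cdot,\cdot)$ is bounded in $H^1([1,2]\times\mathbb S^2)\subset L^6$. This proves (3.8) for $\Psi_V$, and the interval $[0,1]$ is treated in the same way. The bounds for $R$ follow by letting $V\to\infty$.

On $[\tau,2\tau]\times\mathbb S^2$, the difference $\Psi_V-R$ has $L^2$ norm $\mathcal O((\tau/V)^{1/2})$ and $L^6$ norm $\mathcal O(\tau^{-1/3})$. Its $L^3$ norm is therefore $\mathcal O(\tau^{1/12}V^{-1/4})$, and its $L^4$ norm is $\mathcal O(\tau^{-1/8}V^{-1/8})$. Dyadic summation gives (3.9). ∎

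## 4. Expansion of the nonlinear forcing

Increasing $p$ if necessary, we assume $p\ge6$. Write $N(z)=|z|^{q-1}z$ and split $f(\phi)=f_{\rm rad}+f_{\rm rem}$, where
$$f_{\rm rad}=a\,r^{-q}N(R(t,\omega))\,\mathbf 1_{\{v\ge V_0,\ t\le v/2\}}.$$
We measure the remainder by
$$S(V)=\int_{\mathcal C_V}\rho\,|f_{\rm rem}|\,dx.$$
For $f_{\rm rad}$, the corresponding integral is $\mathcal O(V^{1-q})$ by Lemma 3.3. The next proposition shows that the remainder is smaller by a power of $V$.

**Proposition 4.1.** *The function $S$ is bounded on $[0,V_0]$. There is $\eta_0=\eta_0(p,\delta)>0$ such that*
$$\frac1T\int_T^{2T}S(V)\,dV\lesssim T^{1-q-\eta_0},\qquad T\ge V_0.\tag{4.1}$$
*If $q=3$ or $p<9$, then*
$$S(V)\lesssim V^{1-q-\eta_0},\qquad V\ge V_0.\tag{4.2}$$

*Proof.* By (1.2), for $|z|\ge1$ we have both $|f(z)|\lesssim|z|^p$ and $|f(z)|\lesssim F(z)/|z|$. In particular $|f|\lesssim1+F$, so the first claim follows from (3.3).

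Let $\lambda\ge1$. Considering separately $|z|\le1$, $1\le|z|\le\lambda$ and $|z|\ge\lambda$, we find
$$|f(z)-aN(z)|\lesssim|z|^{q+\delta}\mathbf 1_{|z|\le1}+\lambda^{p-6}z^6+\lambda^{-1}F(z).\tag{4.3}$$

*The region $t\le V/2$.* Here $\rho\,dx\approx V\,dt\,d\omega$. Lemma 3.3 and (3.5) give
$$\int\rho|\phi|^k\,dx\lesssim V^{1-k}\quad(2<k\le6),\qquad\int\rho F(\phi)\,dx\lesssim V^{-3}.$$
By (3.8)–(3.9), replacing $N(\phi)$ by $r^{-q}N(R)$ costs $\mathcal O(V^{1-q-1/8})$. With $\lambda=V^{2/(p-5)}$ in (4.3), this region contributes to $S(V)$ at most a multiple of
$$V^{1-q-1/8}+V^{1-q-\delta}+V^{-3-2/(p-5)}.$$

*The region $t\ge V/2$.* This part of $\mathcal C_V$ lies on a graph (3.2) with $\tau=V/2$. Hence $\|\phi\|_{L^6}\lesssim V^{-1}$ there. Since $r\lesssim V$, Hölder's inequality gives $\int\rho|\phi|^qdx\lesssim V^{1/2-q}$. Put
$$B(V)=\int_{\mathcal C_V\cap\{t\ge V/2\}}\rho F(\phi)\,dx.$$
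By (4.3), this region contributes at most a multiple of
$$V^{1/2-q}+\lambda^{p-6}V^{-6}+\lambda^{-1}B(V).\tag{4.4}$$

The Morawetz estimate (3.4) gives $\int_T^{2T}B\,dV\lesssim E(T/2)\lesssim T^{-2}$. With $\lambda=V^{2/(p-5)}$, the last two terms of (4.4) therefore have average $\mathcal O(T^{-3-2/(p-5)})$ over $[T,2T]$. This proves (4.1).

By (3.3), we also have $B(V)\lesssim V^{-2}$ for each $V$. With $\lambda=V^{4/(p-5)}$, the same two terms are $\mathcal O(V^{-2-4/(p-5)})$. The exponent $2+4/(p-5)$ exceeds $q-1$ when $q=3$ or $p<9$. This proves (4.2). ∎

Since $\rho^{-1}\lesssim\langle v\rangle$ on $\{t\geq0\}$, dyadic summation gives, for $T\ge2$,
$$\int_{t\ge0}\langle v\rangle^{1/2}|f(\phi)|\,dg\lesssim1\quad(q=4),\qquad\int_{t\ge0,\ v\le T}|f(\phi)|\,dg\lesssim\log T\quad(q=3).\tag{4.5}$$
We also need a crude bound above $L^1$. Since $|f|^{1+1/p}\lesssim1+F$ and $q(1+1/p)\le6$, (3.3) and Lemma 3.3 give
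$$\int_{\mathcal C_V}|f_{\rm rem}|^{1+1/p}\rho^4\,dx\lesssim1.\tag{4.6}$$

## 5. Linear waves with rough data

In [H, LX], a metric is called *spectrally admissible* if two conditions hold. First, $\Box_g$ has no nonzero mode $e^{-i\sigma t}u(x)$ with $\operatorname{Im}\sigma\ge0$ and $u$ a symbol of order $-1$. Second, the resolvent obeys polynomial high-energy bounds on semiclassical b-Sobolev spaces [LX, Definition 3.1]. The second condition holds when no null geodesic is trapped [V, Theorem 1.5].

We use the following consequence of Hintz's expansion [H, Theorems 3.4 and 3.9].

**Theorem 5.1 (Hintz).** *Let $g$ satisfy Definition 2.1 and be spectrally admissible. Let $G$ be the forward solution of $\Box_gG=H\in C_c^\infty(\mathbb R_t;\rho^5C^\infty(X))$. Put $c_H=-\frac{2m}\pi\int H\,dg$ and $\Gamma_\infty=\lim_{r\to\infty}rG$. For large $t$ and all $j,\beta$,*
$$\begin{aligned}|(t\partial_t)^jG|&\lesssim t^{-2}(t+r)^{-1},\\ |(t\partial_t)^j\partial_x^\beta(G-c_Ht^{-3})|&\lesssim t^{-7/2}\langle r\rangle^{1/2}&&(r\le t),\\ |(t\partial_t)^j(rG-\Gamma_\infty)|&\lesssim t^{-2}(t/r)^{1/2}&&(r\ge t).\end{aligned}$$

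**Lemma 5.2.** *A repulsive metric is spectrally admissible. For compact $K$, every future null geodesic from $\{0\}\times K$ escapes to $r=\infty$, and $t$ is uniformly bounded along these geodesics.*

*Proof.* Normalize the momentum of a null geodesic by $\xi_0=-1$, so that $|\xi|\approx1$. Let a dot denote differentiation in the affine parameter $\ell$. By (2.1), the bounded quantity $\xi(Y)$ has derivative $\gtrsim\rho^2$. Thus $\int\rho^2d\ell\lesssim1$.

For large $r$, the metric is an $\mathcal O(r^{-1})$ symbolic perturbation of the flat one, so $r^2$ is uniformly convex in $\ell$ there. Hence no geodesic is trapped. For geodesics from $\{0\}\times K$, we have $\dot r>0$ and $r\gtrsim\ell$ after a uniformly bounded parameter interval.

The metric is rotation invariant up to $\mathcal O(\rho^2)$. The angular momentum therefore has derivative $\mathcal O(\rho^2)$ and is bounded. The null condition and Hamilton's equations become
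$$\xi_r\big(2+(1-2m/r)\xi_r\big)=\mathcal O(r^{-2}),\quad\dot r=1+(1-2m/r)\xi_r+\mathcal O(r^{-2}),\quad\dot t=-\xi_r+\mathcal O(r^{-2}).$$
Since $\dot r>0$, we get $\xi_r=\mathcal O(r^{-2})$. So $\dot t=\mathcal O(r^{-2})$, and $t$ is bounded.

Finally, the real and imaginary parts of a mode satisfy the hypotheses of Lemma 3.1 with $f=0$. If $\operatorname{Im}\sigma\ge0$, then (3.4) forces the mode to vanish. ∎

**Proposition 5.3.** *Let $g$ be repulsive and $K$ a closed ball. Let $\chi$ be supported in $K$, with $|\chi|\le1$, and put $\bar\chi=\int\chi\,d\mu$. Let $G$ be the forward solution of $\Box_gG=\delta(t)\chi(x)$, and let $\Gamma=G/\rho$. There is $t_0$ such that the following hold, with constants independent of $\chi$.*

*(a) For $0\le t\le t_0$ and $1<k<\infty$, $\ \|\Gamma(t)\|_{L^k(\rho^4dx)}\le C_k$.*

*(b) For $t\ge t_0$, $\ |G|\lesssim t^{-2}(t+r)^{-1}$. If also $r\le t$, then*
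$$\Big|G+\frac{2m}\pi\bar\chi\,t^{-3}\Big|+|\partial G|\lesssim t^{-7/2}\langle r\rangle^{1/2}.$$

*(c) Let $\Gamma_\infty=\Gamma|_{\rho=0}$. For $t\ge0$ and $r\ge1$,*
$$\|\Gamma(t,r)\|_{L^3(\mathbb S^2)}\lesssim\langle t\rangle^{-2},\qquad\|\Gamma(t,r)-\Gamma_\infty(t)\|_{L^3(\mathbb S^2)}\lesssim\langle t\rangle^{-2}(\langle t\rangle/r)^{1/6},$$
*and $\int_0^\infty\Gamma_\infty(t,\omega)\,dt=\bar\chi/4\pi$.*

*Proof.* **Step 1: bounded times.** Embed $X$ in a closed three-manifold $\tilde X$. Extend $\hat g$ and $U$ smoothly and stationarily to $\mathbb R\times\tilde X$, keeping the level sets of $t$ spacelike. By (2.4) and uniqueness, $\Gamma$ is the restriction of a solution to $(\Box_{\hat g}+U)\Gamma=0$ on $[0,\infty)\times\tilde X$, with $\Gamma(0)=0$ and $\partial_t\Gamma(0)$ bounded.

The propagator for these data is a sum of Fourier integral operators of order $-1$ associated with canonical graphs. In dimension three, such operators of order at most $-2|\frac1k-\frac12|$ are bounded on $L^k$ for $1<k<\infty$ [SSS]. This proves (a) for any fixed $t_0$.

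The energy estimate bounds $\Gamma(t)$ in $H^1(\tilde X)$ for $t\le t_0$. Its traces on spheres are thus bounded in $L^4(\mathbb S^2)$, and they differ from $\Gamma_\infty(t)$ by $\mathcal O(\rho^{1/2})$ in $L^2(\mathbb S^2)$. Interpolation gives the two inequalities in (c) for $t\le t_0$.

**Step 2: singularities leave.** Null geodesics cross the null hypersurface $\mathbb R\times\partial X$ only outwards, and those tangent to it stay in it. By Lemma 5.2 we can choose $t_0\geq3$ so that no null geodesic from $\{0\}\times K$ meets $[t_0-2,\infty)\times X$. By propagation of singularities, $\Gamma$ is smooth on $[t_0-1,\infty)\times X$ for every $\chi\in L^2(K)$.

By the closed graph theorem, the values of $\Gamma$ and its derivatives there are continuous linear functionals of $\chi\in L^2(K)$. By the uniform boundedness principle, it suffices to prove the pointwise bounds of Theorem 5.1 for each fixed $\chi\in L^2(K)$, with $c_H=-\frac{2m}\pi\bar\chi$. They imply (b), and the inequalities in (c) for $t\ge t_0$.

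**Step 3: reduction to smooth sources.** Since $\partial_t$ is timelike, $\Box_g^2+\partial_t^4$ is elliptic. A properly supported parametrix gives
$$\delta(t)\chi=(\Box_g^2+\partial_t^4)u+H_0,$$
where $u$ and $H_0$ are compactly supported in $\{|t|<1\}$, $H_0$ is smooth, and $u$ is smooth off $\{0\}\times K$. Integrating gives $\int H_0\,dg=\bar\chi$. Let $G_0$ and $G_1$ be the forward solutions with sources $H_0$ and $u$. Then
$$G=G_0+\Box_gu+\partial_t^4G_1.$$
Theorem 5.1 applies to $G_0$ with the required constant, and $\Box_gu=0$ for $t\ge1$.

As in Step 2, $G_1/\rho$ is smooth on $[t_0-1,\infty)\times X$. Let $\zeta(t)$ be smooth, with $\zeta=0$ for $t\le t_0-1$ and $\zeta=1$ for $t\ge t_0$. By (2.4),
$$H_1:=\Box_g(\zeta G_1)\in C_c^\infty(\mathbb R;\rho^3C^\infty(X)).$$
If $H\in C_c^\infty(\mathbb R;\rho^{j+1}C^\infty(X))$ with $j\ge2$, then (2.5) gives
$$\partial_tH+\Box_g\Big(\frac{H}{2(j-1)\rho}\Big)\in C_c^\infty(\mathbb R;\rho^{j+2}C^\infty(X)).$$
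Applying this with $j=2$ and then $j=3$, we get $\partial_t^2H_1=\Box_gu_1+H_2$. Here $u_1$ is compactly supported in $t$, and $H_2\in C_c^\infty(\mathbb R;\rho^5C^\infty(X))$.

Thus for $t\ge t_0$, $\partial_t^2G_1$ coincides with the forward solution with source $H_2$, to which Theorem 5.1 applies. Two further time derivatives gain a factor $t^{-2}$. Hence $\partial_t^4G_1$ satisfies the bounds of Theorem 5.1 with leading constant $0$, as required.

**Step 4: the time integral.** The function $W=\int_0^\infty G\,dt$ solves the stationary equation $\Box_gW=\chi$. This equation is uniformly elliptic and in divergence form, with coefficients $\delta^{ij}+\mathcal O(r^{-1})$.

The first bound in (c) and interior estimates give $\partial^\alpha W=\mathcal O(r^{-1-|\alpha|})$ for large $r$. Hence $\Delta W=\mathcal O(r^{-4})$, and so $W=c_1/r+\mathcal O(r^{-3/2})$ for a constant $c_1$, with the corresponding bound for the gradient. The divergence theorem gives $4\pi c_1=\bar\chi$. ∎

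## 6. Long-time asymptotics on compact sets

We first treat a global $C^2$ solution. We may assume that $K$ is a closed ball containing the support of the data. Choose $R_0$ so large that $v=t$ near $K$. Constants may now depend on $K$ and on a bound for $E(0)$, which together bound $E_2(0)$.

### 6.1. Duality

Let $\chi\in C_c^\infty(K^\circ)$ with $|\chi|\le1$. Let $G$ and $\Gamma$ be given by Proposition 5.3 for the reversed metric. For large $T$, put
$$s=T-v,\qquad G_T(t,x)=G(s,x).$$
Then $\Box_gG_T=\delta(t-T)\chi$, and $G_T$ vanishes for $v>T$. So $G_T$ has compact support in $\{t\ge0\}$. With $n=-\nabla t$, Green's formula gives
$$\int\phi(T)\chi\,d\mu=\int_{t=0}(G_T\,n\phi-\phi\,nG_T)\,d\mu-\int_{t\ge0}f(\phi)G_T\,dg.\tag{6.1}$$

### 6.2. The data and the early forcing

On $\{t\ge0,\ v\le T/2\}$ we have $s\approx T$ and $r\lesssim\langle v\rangle$. Proposition 5.3(b) gives
$$\Big|G_T+\frac{2m}\pi\bar\chi\,T^{-3}\Big|\lesssim T^{-7/2}\langle v\rangle^{1/2}.$$
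Where $r>s$, this holds because $|G_T|\lesssim T^{-3}$ and $v\gtrsim T$. On the support of the data we also have $nG_T=\mathcal O(T^{-7/2})$.

By (4.5), if $q=4$, the data and the region $v\le T/2$ contribute to (6.1) the amount
$$-\frac{2m}\pi\bar\chi\,T^{-3}\Big(Q_0-\int_{t\ge0}f(\phi)\,dg\Big)+\mathcal O(T^{-7/2}).\tag{6.2}$$
If $q=3$, they contribute $\mathcal O(T^{-3}\log T)$.

### 6.3. The radiation term

Use the coordinates $(s,t,\omega)$ on $\Omega=\{0\le s\le T/2,\ 0\le t\le(T-s)/2\}$. Then
$$\int_{v\ge T/2}f_{\rm rad}G_T\,dg=a\int_\Omega\beta\,N(R(t,\omega))\,\Gamma(s,r,\omega)\,d\omega\,dt\,ds,\qquad\beta=\frac{r^{1-q}(1+\mathcal O(r^{-2}))}{h'(r)}.$$
On $\Omega$ we have $r\approx T$ and $r=T/2+\mathcal O(s+t+\log T)$. With $\vartheta=(\langle s\rangle\langle t\rangle/T)^{1/6}$, it follows that
$$\beta=\tfrac12(T/2)^{1-q}\big(1+\mathcal O(\vartheta)\big).$$

Replace $\beta$ by its leading term, then $\Gamma$ by $\Gamma_\infty$, and then $\Omega$ by $\{s,t\ge0\}$. Outside $\Omega$ we have $\vartheta\gtrsim1$. By Proposition 5.3(c) and Hölder's inequality on $\mathbb S^2$, each of the three errors is at most a multiple of
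$$T^{1-q}\int_0^\infty\!\!\int_0^\infty\vartheta\,\langle s\rangle^{-2}\|R(t)\|_{L^6(\mathbb S^2)}^q\,dt\,ds\lesssim T^{1-q-1/6}.$$
Here we used $\int_\tau^{2\tau}\|R\|_{L^6(\mathbb S^2)}^q\,dt\lesssim\tau^{1-q/2}$, which follows from (3.8). The integral identity in Proposition 5.3(c) now gives
$$-\int_{v\ge T/2}f_{\rm rad}G_T\,dg=-\frac{2^{q-4}a}\pi\,\bar\chi\,T^{1-q}\iint N(R)\,d\omega\,dt+\mathcal O(T^{1-q-1/6}).\tag{6.3}$$

### 6.4. The remainder

For $s\ge t_0$ we have $|G_T|\lesssim\rho\langle s\rangle^{-2}$. Hence
$$\int_{T/2\le v\le T-t_0}|f_{\rm rem}G_T|\,dg\lesssim\int_{T/2}^T\langle T-V\rangle^{-2}S(V)\,dV.\tag{6.4}$$

On the layer $T-t_0\le v\le T$, the function $\Gamma$ need not be bounded uniformly in $\chi$. There we write
$$|f_{\rm rem}G_T|\,dg\approx|\rho^{-3}f_{\rm rem}|\,|\Gamma|\,\rho^4dx\,dv.$$
With respect to $\rho^4dx\,dv$, the $L^1$ norm of $\rho^{-3}f_{\rm rem}$ is $S_T:=\int_{T-t_0}^TS\,dV$. Its $L^{1+1/p}$ norm is $\mathcal O(T^3)$ by (4.6). Interpolating and using Proposition 5.3(a), we obtain, for every small $\epsilon>0$,
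$$\int_{T-t_0\le v\le T}|f_{\rm rem}G_T|\,dg\lesssim_\epsilon T^{3\epsilon}S_T^{1-\epsilon}\le T^{23\epsilon}S_T+T^{-10}.\tag{6.5}$$
The last step follows by separating the cases $S_T\ge T^{-20}$ and $S_T<T^{-20}$.

### 6.5. Finalizing the proofs of Theorems 1.3 and 1.4

Let $d_4=d$ and $d_3=c$ be the constants in (1.4) and (1.7). Insert the estimates of Sections 6.2–6.4 into (6.1), and take the supremum over $\chi$. For every $\epsilon>0$ and large $T$,
$$\|\phi(T)-d_qT^{1-q}\|_{L^1(K)}\lesssim_\epsilon T^{1-q-1/6}+T^\epsilon\int_{T/2}^T\langle T-V\rangle^{-2}S(V)\,dV.\tag{6.6}$$
Averaging in $T$ and using (4.1) gives (1.5). Using (4.2) instead gives (1.6) and (1.7). In each case we can take $\eta=\min(1/6,\eta_0/2)$. Bounded times are covered by (3.3). This proves both theorems for $C^2$ solutions, with constants uniform in $f$.

Now let $\phi$ be admissible, with approximations $\phi^n$ and radiation fields $R_n$. All the preceding estimates hold for $\phi^n$, uniformly in $n$. It remains to show that the coefficients converge.

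Clearly $Q_0^n\to Q_0$. The functions $f_n(\phi^n)$ converge to $f(\phi)$ locally in measure and are bounded in $L^{1+1/p}_{\rm loc}$. They therefore converge in $L^1_{\rm loc}$, and in particular $\phi$ solves (1.1) in the sense of distributions. If $q=4$, the weighted bound (4.5) upgrades this to convergence in $L^1(\{t\ge0\})$.

Averaging (3.7) over $L\le r\le2L$ gives
$$\limsup_{n,l\to\infty}\|R_n(t)-R_l(t)\|_{L^2(\mathbb S^2)}\lesssim L^{-1/2},$$
locally uniformly in $t$, for every large $L$. Thus $R_n$ converges in $L^2_{\rm loc}$ to a function $R$. The pair $(\phi,R)$ satisfies (3.7), so $R$ is the radiation field of $\phi$. By interpolation and the summable bounds (3.8), $R_n\to R$ in $L^q([0,\infty)\times\mathbb S^2)$.

Hence $d_q^n\to d_q$, and (1.5)–(1.7) pass to the limit. ∎

### 6.6. Proof of Theorem 1.5

Fix $h$ once and for all. By (4.5) and the passage to the limit above, every admissible solution satisfies
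$$\Big|\int_{t\ge0}f(\phi)\,dg\Big|\le C_*,$$
where $C_*$ depends on the data only through an upper bound for $E_2(0)$. Since $a=0$ and $m\ne0$, (1.4) shows that $d\ne0$ whenever $|Q_0|>C_*$.

Choose a nonzero $b_1\ge0$ in $C_c^\infty((1,2))$, and put $b_L=L^{-7/4}b_1(r/L)$. Then $\|b_L\|_{H^k}=\mathcal O(L^{-1/4})$. For large $L$, the support of $b_L$ is disjoint from that of the data, and adding $b_L$ to $\phi_0$ changes $E_2(0)$ by $\mathcal O(L^{-1/2})$. So $C_*$ can be taken independent of $L$.

On the other hand, $Q_0$ changes by
$$-\int g^{0j}\partial_jb_L\,d\mu=-8\pi L^{1/4}\int_1^2z\,b_1(z)\,dz+o(1).$$
Hence $|Q_0|>C_*+1$ for large $L$. The inequality $|Q_0|>C_*$ persists under the perturbations described in the theorem. ∎

## Appendix A. Existence of admissible solutions

**Proposition A.1.** *Every choice of data in Problem 1.1 has an admissible solution.*

*Proof.* We use the truncation method of [St2], arranged to preserve (1.2). Let $\zeta\in C_c^\infty((-2,2);[0,1])$ equal $1$ on $[-1,1]$. Set $F_n=F$ for $|z|\le n$, and continue $F_n$ by
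$$\frac{zF_n'(z)}{F_n(z)}=4+\zeta(z/n)\Big(\frac{zf(z)}{F(z)}-4\Big).$$
Then $F_n\le F$, and $f_n=F_n'\in C^3$ satisfies (1.2)–(1.3) with the original constants. On each half-line $\pm z\ge2n$, $f_n$ is a positive multiple of $z^3$.

Truncate $\phi_0$ in height and mollify both components of the data. This gives smooth data satisfying condition 2 of Definition 1.2.

Since $|f_n'(z)|\le C_n(1+z^2)$, the map $f_n:H^1\to L^2$ is Lipschitz on bounded sets. The standard subcritical argument [J] therefore applies: contraction in $H^1\times L^2$, the energy bound, and persistence of $H^4$ regularity. By finite speed of propagation, it gives a unique $C^2$ solution on each compact region $\{t\ge0,\ v\le V\}$, and hence a global solution $\phi^n$.

By Lemma 3.1, $(\phi^n,\partial_t\phi^n)$ is bounded in $L^\infty_t(H^1_{\rm loc}\times L^2_{\rm loc})$. The Rellich and Arzelà–Ascoli theorems give a subsequence that converges as required. ∎
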